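\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\title{Classification of the optimal binary codes\\ of length 20 and minimum distance 8}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent\textbf{Abstract.} Write $A(n,d)$ for the largest size of a binary code with length $n$ and minimum distance at least $d$. By a theorem of Gijswijt, Mittelmann and Schrijver, $A(20,8)=256$. Brouwer and Polak found that exactly 15 inequivalent codes of this size have all distances divisible by 4, and gave one further example. We complete the classification: with no assumption on the distances, there are exactly 17 codes. We also show that exactly 31 codes attain $A(19,7)=256$. The only computer result used is \"Osterg\aa rd's theorem that $A(18,8)=64$.

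\section{Introduction}

A \emph{code} of length $n$ is a subset of $\F_2^n$, and its elements are \emph{words}. The \emph{distance} $d_H(u,v)$ counts the positions in which $u$ and $v$ differ. In an \emph{$(n,d)$-code} distinct words have distance at least $d$, and $A(n,d)$ is the largest size of such a code. A code is \emph{even} if all its distances are even. Two codes are \emph{equivalent} if a coordinate permutation followed by a translation takes one to the other. A code has \emph{strength} $s$ if, on any $s$ positions, all $2^s$ patterns occur equally often.

The extended binary Golay code, and the codes obtained by shortening it at most three times, are determined up to equivalence by their parameters \cite{DG,brouwer}. Shortening a fourth time gives a $(20,8)$-code of size 256, which Gijswijt, Mittelmann and Schrijver \cite{GMS} proved optimal by semidefinite programming. Brouwer and Polak \cite{BP} (see also \cite[Chapter 7]{polak}) discovered that uniqueness fails here. They showed that the optimal codes with all distances divisible by 4 fall into 15 classes, and they constructed an optimal code in which the distances 10 and 14 occur. We remove the divisibility hypothesis.

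\begin{theorem}\label{main}
Up to equivalence there are exactly $17$ $(20,8)$-codes of size $256$. All are even and have strength $3$. Fifteen of them have all distances divisible by $4$. The other two arise from the Nordstrom--Robinson code by attaching the eight even weight words of length $4$ to its eight cosets of the first order Reed--Muller code.
\end{theorem}

\begin{theorem}\label{main19}
Up to equivalence there are exactly $31$ $(19,7)$-codes of size $256$.
\end{theorem}

Besides standard facts on the Golay code, Reed--Muller codes and the affine plane of order 4, we use two published results:
\begin{align}
&A(18,8)=64 \quad\text{(\"Osterg\aa rd \cite{ost})},\label{ost}\\
&\text{the $(16,6)$-code of size 256 is unique up to equivalence (Snover \cite{snover}).}\label{snover}
\end{align}
The proof of \eqref{ost} is computer-aided. Everything below can be checked by hand, including the number 15, which was obtained by computer in \cite{BP}.

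The main task, carried out in Section \ref{sec:couples}, is to find four positions on which all words of an even optimal code have the same parity. For this we use a positive semidefinite matrix indexed by pairs of words. The idea of using such matrices comes from \cite{GMS}. Here a single explicit matrix, indexed by the pairs at distance 16, suffices.

\section{Positive semidefinite matrices}

Unless stated otherwise we write words as vectors in $\{\pm1\}^{20}$, so that $u\cdot v=20-2d_H(u,v)$. For $x\in\{0,\pm1\}^{20}$ and a set $S$ of positions, put $x_S:=\prod_{i\in S}x_i$. If $u$ is a word, $u_S$ is its \emph{parity} on $S$. Let $x^{(j)}$ be the vector $(x_S)_{|S|=j}$, and put $K_j(x,y):=x^{(j)}\cdot y^{(j)}$. These are the Krawtchouk polynomials of Delsarte's method \cite{delsarte}. If the supports of $x$ and $y$ share $m$ positions and $z=x\cdot y$, then
\begin{align}\label{kraw}
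K_1=z,\quad K_2=\frac{z^2-m}{2},\quad K_3=\frac{z^3-(3m-2)z}{6},\quad K_4=\frac{z^4-(6m-8)z^2+3m(m-2)}{24}.
\end{align}

We also need a well-known refinement of Rankin's bound \cite{rankin}.

\begin{proposition}\label{rankin}
Let $X\subseteq\R^m$ consist of nonzero vectors of equal length with pairwise nonpositive inner products. Then $|X|\le2m$, with equality only if $X$ consists of an orthogonal basis and its negative. If $X$ contains no two opposite vectors, then $|X|\le 3m/2$.
\end{proposition}
\begin{proof}
Split $X$ into the components of its non-orthogonality graph. These span mutually orthogonal subspaces. Write a linear dependency within a component as an equality of positive combinations of two disjoint sets. The common value $w$ has $w\cdot w\le0$, so $w=0$. The vectors in a vanishing positive combination are orthogonal to all other vectors of $X$, so they fill the component. Hence a component of size $s$ has rank at least $s-1$. If $s\le2$ it has rank $s$, unless it is an opposite pair. All claims follow.
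\end{proof}

\subsection{Even codes of maximum size}

From here up to and including Proposition \ref{k15}, $C$ is an even $(20,8)$-code of size 256. By \eqref{ost}, each pattern on two positions occurs at most 64 times, hence exactly 64 times. So $C$ has strength 2:
\begin{align}\label{str2}
\sum_{u\in C}u^{(1)}=0,\qquad\sum_{u\in C}u^{(2)}=0.
\end{align}
For $u,v\in C$ let $t=t(u,v):=u\cdot v/4$, and define $C\times C$ matrices by $N(u,v):=t^2-1$ and $L(u,v):=(t^3-t)/6$. The values are as follows.
\[
\begin{array}{c|rrrrrrrr}
d_H&0&8&10&12&14&16&18&20\\\hline
t&5&1&0&-1&-2&-3&-4&-5\\
N&24&0&-1&0&3&8&15&24\\
L&20&0&0&0&-1&-4&-10&-20\\
\binom{t+2}{4}&35&0&0&0&0&1&5&15
\end{array}
\]
From \eqref{kraw} with $m=20$ and $z=4t$ we get
\begin{align}\label{expand}
8N=K_2+2,\qquad 64L=K_3+7K_1,\qquad 256\binom{t+2}{4}=K_4+128L+8K_2+35.
\end{align}
In particular $L$ is positive semidefinite. Let $a_i(c)$ be the number of words of $C$ at distance $i$ from $c\in C$. By \eqref{str2} each row of $N$ sums to 64, so at every $c$
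\begin{align}\label{row}
a_{10}=3a_{14}+8a_{16}+15a_{18}+24a_{20}-40.
\end{align}

The \emph{agreement set} of two words is the set of positions where they coincide. The agreement sets of $c$ with two distinct words of $C$ have symmetric difference of size at least 8. If $c,c'\in C$ have agreement set $T$, then
\begin{align}\label{sum}
t(c,u)+t(c',u)=\tfrac12|T|-|\{i\in T: u_i\ne c_i\}|\qquad\text{for all }u\in C.
\end{align}
Call $u,v\in C$ \emph{adjacent} if $t(u,v)$ is even, that is, if $d_H(u,v)\equiv2\pmod 4$. Let $\deg(c)$ be the number of words adjacent to $c$.

\begin{proposition}\label{no18}
The distances $18$ and $20$ do not occur in $C$.
\end{proposition}
\begin{proof}
If $a_{20}(c)=1$, then $a_{14}(c)=a_{16}(c)=a_{18}(c)=0$, and \eqref{row} gives $a_{10}(c)<0$.

Suppose that $c,c'$ have an agreement set $T$ of size 2. Then $a_{18}(c)=1$ and $a_{16}(c)=0$. The words at distance 14 from $c$ give 6-sets that avoid $T$ and pairwise meet in at most 2 points. At most seven of these contain a given point. Indeed, eight would give eight 5-sets on 17 points, pairwise meeting in at most one point, and their point degrees $r_i$ would satisfy
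$28\ge\sum\binom{r_i}2\ge\sum(2r_i-3)=29$.
So $a_{14}(c)\le18\cdot7/6=21$, and \eqref{row} gives $a_{10}(c)\le38$. Thus $\deg(c)\le60$, and likewise $\deg(c')\le60$. But by \eqref{str2} and \eqref{sum}, there are 128 words adjacent to exactly one of $c,c'$.
\end{proof}

Put $k(c):=a_{16}(c)$ and $g(c):=a_{14}(c)+4k(c)-20$, so that $g=-L\one$ as a vector indexed by $C$. By \eqref{row},
\begin{align}\label{deg}
a_{10}=20+3g-4k,\qquad \deg=2a_{14}+2g=40+4g-8k.
\end{align}
Let $P$ be the number of unordered pairs at distance 16 in $C$, and put
\[
J:=\sum_{u\in C}u^{(4)},\qquad \Lambda:=\one^TL\one=-\sum_{c\in C}g(c)\ \ge0.
\]
Summing the last identity of \eqref{expand} over $C\times C$ gives
\begin{align}\label{budget}
\|J\|^2+128\Lambda=512P.
\end{align}

\section{Pairs of words at distance 16}\label{sec:couples}

\begin{defn}
A \emph{couple} is a pair $p=\{c,c'\}\subseteq C$ with $d_H(c,c')=16$. Its \emph{tetrad} $T_p$ is the agreement set of $c$ and $c'$. Two couples are \emph{parallel} if they have the same tetrad and the same parity on it.
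\end{defn}

Distinct couples with a common word have disjoint tetrads. In particular $k(c)\le5$, and distinct couples with the same tetrad are disjoint. For a couple $p=\{c,c'\}$ put
\[
x_p:=\tfrac12(c+c'),\qquad y_p:=\tfrac12(c-c'),\qquad \kappa_p:=\tfrac12(k(c)+k(c')).
\]
The support of $x_p$ is $T_p$. The vector $y_p$ is defined up to sign, and its support consists of the other 16 positions.

\subsection{Existence of a couple}

The next fact also follows from a semidefinite programming computation in \cite[Section 5]{BP}. We give a direct proof.

\begin{proposition}\label{exists}
We have $P>0$.
\end{proposition}
\begin{proof}
Suppose that $P=0$. By \eqref{budget}, $J=0$ and $\Lambda=0$. By \eqref{expand} the latter implies $\sum_u u^{(3)}=0$ and $g=0$. So $C$ has strength 4, and $a_{10}=a_{14}=20$ at every word. From $\sum_ut(c,u)=0$ we then get $a_8=125$ and $a_{12}=90$.

Fix $c\in C$. Let $\mathcal A$ and $\mathcal B$ be the families of agreement sets of $c$ of sizes 10 and 6, respectively. Write $r_{\mathcal A}(S)$ and $r_{\mathcal B}(S)$ for the numbers of members containing $S$. By strength 4, the sum $\sum_uN(c,u)c_Su_S$ equals $64,0,32$ for $|S|=0,1,2$. Multiply $N(c,u)$ by $(1+c_iu_i)/2$, or by $(1+c_iu_i)(1+c_ju_j)/4$ with $i\neq j$, and sum over $u$. This gives
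\[
3r_{\mathcal B}(i)-r_{\mathcal A}(i)=8,\qquad r_{\mathcal A}(ij)=3r_{\mathcal B}(ij).
\]
Summing the second equation over $j$ gives $9r_{\mathcal A}(i)=15r_{\mathcal B}(i)$, so $r_{\mathcal A}(i)=10$ and $r_{\mathcal B}(i)=6$.

Hence a member of $\mathcal A$ meets the 19 others in sets whose sizes $s$ add up to 90. Here $3\le s\le6$, so $\binom s2\le4s-9$, strictly if $s=4$. For $\mathcal B$ the sizes add up to 30, and $\binom s2\ge s-1$, strictly if $s=0$. Therefore
\[
4680=20(45+4\cdot90-9\cdot19)\ge\sum_{i<j}r_{\mathcal A}(ij)^2=9\sum_{i<j}r_{\mathcal B}(ij)^2\ge9\cdot20(15+30-19)=4680.
\]
So no two members of $\mathcal A$ meet in 4 points, and no two members of $\mathcal B$ are disjoint.

Now take $u,v\in C$ at distance 12. We have shown that no $c\in C$ has distance 10 to both, or distance 14 to both. Thus $N(u,c)N(c,v)\le0$ for all $c\in C$. On the other hand, strength 4 gives
\[
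\sum_{c\in C}N(u,c)N(c,v)=\tfrac{256}{64}\big(K_2(u,v)+4\big)=8,
\]
a contradiction.
\end{proof}

\subsection{Many parallel couples}

Given a couple $p=\{c,c'\}$, the \emph{type} of $u\in C\setminus p$ is the multiset $\{t(c,u),t(c',u)\}$. By \eqref{sum} the possible types are
\[
\{1,1\},\ \{1,-1\},\ \{0,0\},\ \{1,-3\},\ \{0,-2\},\ \{-1,-1\}\qquad\text{and}\qquad\{1,0\},\ \{0,-1\},\ \{1,-2\}.
\]
The last three are the types of the words whose parity on $T_p$ differs from that of $p$. These are also the words adjacent to exactly one of $c,c'$. Let $o_p$ be their number, and let $\varepsilon_p$ be the number of words of type $\{1,-2\}$. Put
\[
h_p:=y_p^{(4)}+7x_p^{(4)}.
\]

\begin{proposition}\label{local}
Every couple $p=\{c,c'\}$ satisfies
\begin{align}
g(c)+g(c')&\ge\tfrac12o_p-\varepsilon_p,\label{loc1}\\
J\cdot h_p+32\big(g(c)+g(c')\big)&\ge256(6+\kappa_p).\label{loc2}
\end{align}
\end{proposition}
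\begin{proof}
Let $\delta$, $\theta$ and $\eta$ count the words of types $\{0,0\}$, $\{0,-2\}$ and $\{1,-3\}$. Then
\[
\deg(c)+\deg(c')=o_p+2\delta+2\theta,\qquad a_{14}(c)+a_{14}(c')=\varepsilon_p+\theta,\qquad\eta=2\kappa_p-2.
\]
So \eqref{deg} gives $g(c)+g(c')=\frac12o_p-\varepsilon_p+\delta$, which proves \eqref{loc1}.

We have $|y_p\cdot u|=2|t(c,u)-t(c',u)|$. When this equals $0,2,4,6,8,16$, the value of $(K_4+6K_2)(y_p,u)+20$ is $0,-2,0,30,128,2560$, respectively. Summing over $u\in C$ and using \eqref{str2}, we find
\[
J\cdot y_p^{(4)}=-2o_p+32\varepsilon_p+128\eta.
\]
Also $J\cdot x_p^{(4)}=256-2o_p$. Hence $J\cdot h_p=256(6+\kappa_p)-32(\frac12o_p-\varepsilon_p)$, and \eqref{loc2} follows from \eqref{loc1}.
\end{proof}

For couples $p,q$ put $L(p,q):=\sum_{u\in p,\,v\in q}L(u,v)$ and
\begin{align}\label{phi}
\Phi(p,q):=h_p\cdot h_q+12L(p,q)+\tfrac23\big(3y_p^{(2)}+x_p^{(2)}\big)\cdot\big(3y_q^{(2)}+x_q^{(2)}\big).
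\end{align}
Each of the three terms defines a positive semidefinite matrix. The coefficients are chosen to make the following bounds hold. Their proof is a short case check, given in the appendix.

\begin{proposition}\label{entries}
We have $\Phi(p,p)=2977$, and $\Phi(p,q)=1073$ if $|p\cap q|=1$. For disjoint couples $p,q$:
\begin{itemize}
\item[(i)] if $p$ and $q$ are not parallel, then $\Phi(p,q)\le1$;
\item[(ii)] if they are parallel, then either $\Phi(p,q)\le33$, or $\Phi(p,q)=65$ and each word of $p$ has distance $16$ to a word of $q$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{84}
The code $C$ contains at least $84$ mutually parallel couples.
\end{proposition}
\begin{proof}
Let $\nu$ be the largest number of mutually parallel couples. Let $\kappa$ be the average of $\kappa_p$ over all couples, which is defined by Proposition \ref{exists}. Since $\sum_ck(c)=2P$ and $\sum_ck(c)^2=2P\kappa$, the Cauchy--Schwarz inequality gives $P\le128\kappa$.

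Put $h:=\sum_ph_p$. Summing \eqref{loc2} over all couples gives
\[
256P(6+\kappa)\le J\cdot h-32\,k^TL\one.
\]
As $L$ is positive semidefinite, the square of the right-hand side is at most
$(\|J\|^2+128\Lambda)(\|h\|^2+8k^TLk)$. Using \eqref{budget} and $k^TLk=\sum_{p,q}L(p,q)$, we obtain
\begin{align}\label{lower}
128P(6+\kappa)^2\le\|h\|^2+8k^TLk\le\sum_{p,q}\Phi(p,q).
\end{align}

Fix $p=\{c,c'\}$. Exactly $2(\kappa_p-1)$ couples meet $p$ in one word. The couples $q$ with $\Phi(p,q)=65$ are disjoint from $p$ and from each other. By Proposition \ref{entries}(ii), their number is therefore at most $\min\{k(c),k(c')\}-1\le\kappa_p-1$. So
\begin{align*}
\sum_q\Phi(p,q)&\le P+32\nu+(2977-33)+1072\cdot2(\kappa_p-1)+32(\kappa_p-1)\\
&=P+32\nu+768+2176\kappa_p.
\end{align*}
With \eqref{lower} and $P\le128\kappa$ this yields $128(6+\kappa)^2\le32\nu+768+2304\kappa$, that is,
\[
\nu\ge4(\kappa-3)^2+84.\qedhere
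\]
\end{proof}

\subsection{A parity check of weight 4}

Call a set of four positions \emph{uniform} if all words of $C$ have the same parity on it.

\begin{proposition}\label{uniform}
There is a uniform set.
\end{proposition}
\begin{proof}
Take a full class of $\nu\ge84$ parallel couples, with tetrad $T$. Let $O$ be the set of words with the other parity on $T$, and let $U$ be the set of words neither in $O$ nor in one of these couples. Then $|U|+|O|=2(128-\nu)$. We show that $O$ is empty.

Consider one of the eight patterns $z$ on $T$ with the parity of the couples, and let $\nu_z$ of the couples have this pattern. Words with pattern $z$ have pairwise nonpositive inner products on the other 16 positions. So the $\nu_z$ vectors $y_p$ are orthogonal to each other and to the words of $U$ with pattern $z$. No two of the latter are opposite outside $T$, so by Proposition \ref{rankin} there are at most $\frac32(16-\nu_z)$ of them. Summing over $z$ gives $|U|\le\frac32(128-\nu)=\frac34(|U|+|O|)$, that is, $|U|\le3|O|$.

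Let $u\in O$. If $u$ has type $\{1,-2\}$ for one of our couples $p$, then $|y_p\cdot u|=6$, and $p$ has one of the four patterns that differ from $u$ in three positions of $T$. For a fixed pattern, orthogonality gives $\sum_p(y_p\cdot u)^2\le256$, which allows at most seven such $p$. Hence $\sum_p\varepsilon_p\le28|O|$. By \eqref{loc1}, the sum of $g$ over the words of the $\nu$ couples is at least $(\nu/2-28)|O|\ge14|O|$.

A word $u\in O$ is adjacent to one word of each of the $\nu$ couples. So $\deg(u)\ge84$, and $g(u)\ge11$ by \eqref{deg}. Finally, $g$ is an integer and $a_{10}\ge0$, so \eqref{deg} gives $g\ge-6$ everywhere. Altogether
\[
0\ge-\Lambda=\sum_{c\in C}g(c)\ge14|O|+11|O|-6|U|\ge7|O|.\qedhere
\]
\end{proof}

\section{The distances in a $(20,8)$-code of size 256}

\subsection{Even codes}

Let $T$ be uniform. Write $\bar u$ for the restriction of $u$ to the 16 positions outside $T$, and $C_z$ for the set of words with pattern $z$ on $T$. Only eight patterns can occur. By Proposition \ref{rankin}, each of the eight sets $C_z$ has 32 words, whose restrictions form an orthogonal basis of $\R^{16}$ together with its negative. So $C$ is partitioned into 128 couples with tetrad $T$.

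Let $u\in C_z$. If $z'\ne\pm z$, then $z\cdot z'=0$, so $|\bar u\cdot\bar v|\le4$ for all $v\in C_{z'}$. The squares of these inner products add up to 256 over a basis. Hence
\begin{align}\label{unbiased}
\bar u\cdot\bar v=\pm4\qquad\text{for }u\in C_z,\ v\in C_{z'},\ z'\ne\pm z.
\end{align}
For $v\in C_{-z}$ we have $|\bar u\cdot\bar v|\in\{0,4,8\}$. Accordingly, the couple of $v$ in $C_{-z}$ has distances $\{12,12\}$, $\{10,14\}$ or $\{8,16\}$ to $u$. Summing squares now gives $16a_{14}(u)+64(k(u)-1)=256$, that is, $g(u)=0$. So $\Lambda=0$, the code has strength 3 by \eqref{expand}, and at every word
\begin{align}\label{dist}
a_8=125+k,\qquad a_{10}=a_{14}=20-4k,\qquad a_{12}=90+6k,\qquad a_{16}=k.
\end{align}

\begin{proposition}\label{k15}
The function $k$ is constant, with value $1$ or $5$. The tetrads of the couples are $k$ pairwise disjoint uniform sets.
\end{proposition}
\begin{proof}
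Let $P_S$ be the number of couples with tetrad $S$. Since $\Lambda=0$, identity \eqref{budget} reads
\begin{align}\label{zero}
\sum_{|S|=4}(J_S^2-512P_S)=0.
\end{align}
The term of $S$ is zero if $S$ is uniform, and nonnegative if $P_S=0$. Suppose that $S$ is not uniform and is the tetrad of a couple $p$. Both words of $p$ also lie in couples with tetrad $T$, so they have $k\ge2$ and degree at most 24. Thus $o_p\le48$ and $|J_S|\ge160$, and all couples with tetrad $S$ have the majority parity on $S$. A word with the minority parity is adjacent to a word of each of them, and has degree at most 32. So $512P_S\le512\cdot32<160^2$, contradicting \eqref{zero}.

Hence all tetrads are uniform. Each word lies in exactly one couple for each uniform set, so these sets are disjoint and $k$ is their number.

Suppose that $k\ge2$, and fix $c\in C$. By the discussion before \eqref{dist}, a word at distance 14 from $c$ is opposite to $c$ on every uniform set. The agreement sets of these words are therefore $20-4k$ sets of size 6 on $20-4k\le12$ points, pairwise meeting in at most 2 points. Three of them through one point would cover at least 13 points. So $6(20-4k)\le2(20-4k)$, and $k=5$.
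\end{proof}

\subsection{Odd distances}

\begin{proposition}\label{even}
Every $(20,8)$-code of size $256$ is even.
\end{proposition}
\begin{proof}
Replace one position $i$ of the given code by a parity check on the other 19. This gives an even $(20,8)$-code $C$ of size 256. Join two words of $C$ if they have distance 8 and differ in position $i$. Of two joined words, both or neither were changed, since otherwise they originally had distance 7. It suffices to show that this graph is connected, for then all words or no words were changed.

Let $T$ be uniform for $C$. For $u\in C_z$ and $z'\ne\pm z$, let $B(u)$ be the set of words of $C_{z'}$ at distance 8 from $u$. By \eqref{unbiased}, it contains one word of each couple in $C_{z'}$, and
\begin{align}\label{cone}
\sum_{v\in B(u)}\bar v=4\bar u.
\end{align}

Suppose that $i\notin T$. Each $C_z$ induces $K_{16,16}$ minus a perfect matching, which is connected. By \eqref{cone}, some $v\in B(u)$ has $v_i\ne u_i$. So there is an edge between $C_z$ and $C_{z'}$ whenever $z'\ne\pm z$, and the graph is connected.

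Suppose that $i\in T$, and take $z,z'$ with $z_i\ne z_i'$ and $z'\ne-z$. Each $u\in C_z$ is joined to all of $B(u)$. By \eqref{cone}, $B(u)$ and $B(u')$ intersect for $u,u'\in C_z$ unless $\bar u'=-\bar u$. It follows that $C_z\cup C_{z'}$ is connected. These pairs $z,z'$ form $K_{4,4}$ minus a perfect matching, so again the whole graph is connected.
\end{proof}

\section{The equivalence classes}

By Propositions \ref{k15} and \ref{even}, it remains to classify the even codes with $k=1$ and with $k=5$. After a translation, all words have even parity on every tetrad.

The eight even patterns on four positions are the rows of the Sylvester Hadamard matrix of order 4 and their negatives. Let $W$ be the group of isometries of $\{\pm1\}^4$ preserving this set. It has order 192 and acts faithfully on the eight patterns. It is generated by transpositions of positions and sign changes in two positions, and both induce even permutations of the patterns. A signed permutation of the four rows is even on the eight patterns precisely when it has an even number of minus signs. Comparing orders, we find:
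\begin{align}\label{W}
\text{$W$ acts as the group of signed permutations of the rows with evenly many minus signs.}
\end{align}

\subsection{Codes in which distances 10 and 14 occur}

In this subsection we write words over $\F_2$, with unit vectors $e_i$. Let $\mathcal G$ be the extended Golay code, arranged so that its first eight positions form an octad, and put
\[
R_i:=\{v\in\F_2^{16}:(e_1+e_i,v)\in\mathcal G\}\qquad(i=1,\dots,8).
\]
We recall some standard facts (see \cite{MS,CS}). The set $R_1$ is the first order Reed--Muller code, and the $R_i$ are cosets of it. Their union is the Nordstrom--Robinson code $\mathcal N$, and words in different $R_i$ have distance 6 or 10. The stabilizer of the octad in the automorphism group of $\mathcal G$ induces $A_8$ on the octad. On the other 16 positions it induces $\mathrm{AGL}(4,2)$, the full permutation group of $R_1$. The subgroup fixing the octad pointwise is transitive on these 16 positions.

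For a bijection $\lambda$ from $\{1,\dots,8\}$ to the even weight words of length 4, define
\[
D_\lambda:=\{(\lambda(i),v):1\le i\le8,\ v\in R_i\}.
\]
This is an even $(20,8)$-code of size 256 with $k=1$. It is an instance of Construction X \cite{SRC}, and the example in \cite{BP} corresponds to one choice of $\lambda$.

\begin{proposition}\label{two}
Every code with $k=1$ is equivalent to some $D_\lambda$. The codes $D_\lambda$ and $D_\mu$ are equivalent if and only if the permutation $\lambda^{-1}\mu$ is even. The automorphism group of $D_\lambda$ has two orbits on positions.
\end{proposition}
\begin{proof}
Let $k=1$. Then $a_{14}=16$ by \eqref{dist}, so \eqref{unbiased} also holds for $z'=-z$. Deleting $T$ thus leaves a $(16,6)$-code of size 256, which we may take to be $\mathcal N$ by \eqref{snover}. Two of its words come from the same $C_z$ exactly when their distance is divisible by 4. So the $C_z$ correspond to the $R_i$, and the code is some $D_\lambda$.

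The isometries preserving $\mathcal N$ permute the $R_i$. We claim that they induce exactly $A_8$. If $\pi$ is in the octad stabilizer and $w\in R_{\pi(1)}$, then $v\mapsto\pi(v)+w$ maps each $R_i$ to $R_{\pi(i)}$. So all of $A_8$ occurs. Conversely, the permutation part of an isometry preserving $\mathcal N$ preserves $R_1$. After composing with one of the maps just given, the isometry becomes a translation by some $w\in R_j$. If $j\ne1$, take $i\notin\{1,j\}$ and write $R_i+w=R_l$. Then $(e_1+e_i+e_j+e_l,0)$ is a word of $\mathcal G$ of weight 2 or 4, which is impossible. So $j=1$, and the translation fixes every $R_i$. This proves the claim.

An equivalence from $D_\lambda$ to $D_\mu$ preserves the unique tetrad. So it consists of an element of $W$ and an isometry preserving $\mathcal N$. As $W$ permutes the eight patterns evenly, the claim shows that an equivalence exists exactly when $\lambda^{-1}\mu$ is even. It also shows that every element of $W$ extends to an automorphism of $D_\lambda$, so the tetrad is an orbit. The pointwise stabilizer of the octad fixes each $R_i$, so the other 16 positions form a second orbit.
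\end{proof}

Thus there are two codes with $k=1$. Interchanging two values of $\lambda$ turns one into the other.

\subsection{Codes in which 4 divides every distance}

We use a description in the spirit of the hexacode construction of the Golay code \cite[Chapter 11]{CS}. Consider the affine plane $V=\F_4^2$. Assign a tetrad to each of its five directions. To the four lines $\ell$ of each direction assign the four rows $s_\ell$ of the Hadamard matrix. Let $\ell_1(v),\dots,\ell_5(v)$ be the lines through $v\in V$. For $f:V\to\F_2$ put
\[
E_f:=\big\{(\sigma_1s_{\ell_1(v)},\dots,\sigma_5s_{\ell_5(v)}): v\in V,\ \sigma_i=\pm1,\ \sigma_1\cdots\sigma_5=(-1)^{f(v)}\big\}.
\]
Distinct words have distance 8 or 16 if they belong to the same point $v$, and distance 8 or 12 otherwise. So $E_f$ is a $(20,8)$-code of size 256 with $k=5$. These are the $2^{16}$ codes of \cite{BP} in different notation. Let $R$ be the space of $\F_2$-affine functions on $V$.

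\begin{proposition}\label{plane}
Every code with $k=5$ is equivalent to some $E_f$. The equivalence classes of these codes correspond to the orbits of $\mathrm{A\Gamma L}(2,4)$ on the cosets $f+R$. The classes of these codes with one marked position correspond to its orbits on pairs consisting of a coset and a direction.
\end{proposition}
\begin{proof}
A code with $k=5$ is invariant under negating any four tetrads, hence under negating any even number of them. This group of order 16 has 16 orbits on the code. Suppose that two words in different orbits agree up to sign on two or more tetrads. Moving one of them within its orbit, we reach distance at most 6 (distance 4 if they agree up to sign on all five), which is impossible. So, ignoring signs, the orbits give 16 words of length 5 over four symbols, any two agreeing in at most one place. This is an affine plane of order 4, and that plane is unique. Hence the code is equivalent to some $E_f$.

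An equivalence between two codes $E_f$ permutes the tetrads and preserves even patterns. By \eqref{W}, such isometries are exactly the signed permutations of the 20 lines that preserve parallelism and have evenly many minus signs in each direction. For an equivalence, the underlying permutation must be a collineation, that is, an element of $\mathrm{A\Gamma L}(2,4)$. Negating a line adds its indicator function to $f$. The unions of two parallel lines are the 30 affine hyperplanes of $V$ over $\F_2$, so the functions that can be added are those in $R$. This proves the second statement.

The Klein four-group on the positions of a tetrad only changes signs of the rows $s_\ell$, so it adds elements of $R$ to $f$. These can be cancelled by sign changes in two other directions. So the automorphisms of $E_f$ fixing a tetrad are transitive on it, and the last statement follows.
\end{proof}

\begin{proposition}\label{orbits}
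The group $\mathrm{A\Gamma L}(2,4)$ has $15$ orbits on the cosets $f+R$, and $27$ orbits on pairs consisting of a coset and a direction.
\end{proposition}
\begin{proof}
Let $a\in V$ be the sum of the points in the support of $f$. Both $a$ and the parity of the weight of $f$ depend only on $f+R$. The functions of degree at most 2 over $\F_2$ are those of even weight with $a=0$. Modulo $R$ they correspond to the 64 alternating $\F_2$-bilinear forms on $V$. Translations act trivially on these forms and on the directions. Write $\delta_v$ for the indicator function of $v$, and $\Tr$ for the trace from $\F_4$ to $\F_2$.

\emph{Even weight, $a=0$.} Each alternating form can be written uniquely as
\[
\Tr(\mu\det(v,w))+\Tr(H(v,w)),
\]
with $\mu\in\F_4$ and $H$ Hermitian. Indeed, there are $4\cdot16$ such expressions, and summing over the three nonzero scalar multiples of $(v,w)$ recovers the second term. Scalars fix $H$ and all directions, and permute the nonzero $\mu$ transitively. The form $H$ is determined by the set of directions on which $H(v,v)=1$. This set has size 0, 4 or 2, according as $H$ has rank 0, 1 or 2, and so all 16 even subsets occur. As $\mathrm{\Gamma L}(2,4)$ induces $S_5$ on the directions, there are $2\cdot3=6$ orbits of cosets and $2\cdot(1+2+2)=10$ orbits of pairs.

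\emph{Odd weight.} A unique translation makes $a=0$, and then $f+\delta_0$ has degree at most 2. So we again count orbits of $\mathrm{\Gamma L}(2,4)$ on alternating forms, and find 6 and 10.

\emph{Even weight, $a\ne0$.} Now $f+\delta_0+\delta_a$ has degree at most 2. Let $B$ be its form. Translation by $b$ adds to $B$ the form of $\delta_0+\delta_a+\delta_b+\delta_{a+b}$. As $b$ varies, this runs through all eight forms with $a$ in the radical. So a translation orbit is given by $a$ and the functional $B(a,\cdot)$, which can be any $\F_2$-linear functional vanishing at $a$. Write it as $\Tr\circ\,\psi$, where $\psi$ is $\F_4$-linear and $\psi(a)\in\F_2$. Since $\mathrm{GL}(2,4)$ is transitive on bases, there are three orbits:
\[
\psi=0;\qquad\psi\ne0\text{ and }\psi(a)=0;\qquad\psi(a)=1.
\]
In the first two cases the stabilizer has two orbits on directions, namely $\F_4a$ and the rest. In the third case it has three, namely $\F_4a$, $\ker\psi$ and the rest. This gives 7 orbits of pairs.

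The totals are $6+6+3=15$ and $10+10+7=27$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A $(20,8)$-code of size 256 is even by Proposition \ref{even}. It has strength 3, as noted before \eqref{dist}, and $k\in\{1,5\}$ by Proposition \ref{k15}. There are two classes with $k=1$ by Proposition \ref{two}, and 15 with $k=5$ by Propositions \ref{plane} and \ref{orbits}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main19}]
Adding a parity check identifies the classes of $(19,7)$-codes of size 256 with the classes of even $(20,8)$-codes of size 256 with one marked position. By Propositions \ref{two}, \ref{plane} and \ref{orbits}, there are $2\cdot2+27=31$ of these.
\end{proof}

\section*{Appendix: the entries of $\Phi$}

Here we prove Proposition \ref{entries}. For couples $p,q$ put $j:=|T_p\cap T_q|$ and
\[
\alpha:=x_p\cdot x_q,\qquad\beta:=x_p\cdot y_q,\qquad\gamma:=y_p\cdot x_q,\qquad\rho:=y_p\cdot y_q.
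\]
The supports in these four products share $j$, $4-j$, $4-j$ and $12+j$ positions. Expanding \eqref{phi} gives
\[
\Phi(p,q)=X(\rho)+Y(\beta)+Y(\gamma)+Z(\alpha)+12L(p,q),
\]
where $X=K_4+6K_2$ with $m=12+j$, $Y=7K_4+2K_2$ with $m=4-j$, and $Z=49K_4+\frac23K_2$ with $m=j$. These are even functions. The table lists their values, computed from \eqref{kraw}, at $0,2,4,\dots$ for even $j$ and at $1,3,5,\dots$ for odd $j$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|l}
j&X&Y&Z\\\hline
0&-21,\ -19,\ -5&3,\ -7,\ 19&0\\
1&-21,\ -17,\ 7&-2,\ 6&0\\
2&-21,\ -21,\ -13,\ 27&-2,\ 2&-\frac23,\ \frac23\\
3&-21,\ -21,\ -5,\ 59&0&-\frac23,\ 2\\
4&-20,\ -22,\ -20,\ 10,\ 108&0&\frac{143}3,\ -49,\ 53
\end{array}
\]

If $p=q$, then $X(16)=2540$ and $L(p,p)=32$, so $\Phi=2540+53+384=2977$. If $|p\cap q|=1$, then $j=0$, $|\beta|=|\gamma|=4$, $|\rho|=12$ and $L(p,q)=20-4-4=12$. As $X(12)=891$, we get $\Phi=891+38+144=1073$.

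Now let $p$ and $q$ be disjoint, so that $L(p,q)\le0$. Choose the signs of $y_p$ and $y_q$ so that $\beta,\gamma\ge0$, and so that $\rho\le0$ if $\beta\gamma=0$. The four inner products between a word of $p$ and a word of $q$ are
\begin{align}\label{four}
\alpha+\rho\pm(\beta+\gamma),\qquad\alpha-\rho\pm(\beta-\gamma).
\end{align}
They are multiples of 4 and are at most 4. Hence $|\rho|\le4-\alpha\le4+j$. Note also that $\rho\equiv j\pmod2$.

\medskip\noindent\emph{The case $|\rho|\le2+j$.} Let $j=0$, so $\alpha=0$. If $\rho=0$, then $\beta+\gamma\le4$ and $\Phi\le-21+19+3=1$. If $|\rho|=2$, then $\beta+\gamma\equiv2\pmod4$, so one of $\beta,\gamma$ equals 2 and $\Phi\le-19+19-7<0$.

For $j=1,2,3$ the table bounds $\Phi$ by $-17+12$, by $-13+4+\frac23$ and by $-5+2$, respectively. All three are negative.

Let $j=4$. If $p$ and $q$ are not parallel, then $|\alpha|=2$ and $\Phi\le10-49<0$. If they are parallel, then 4 divides $\alpha$ and hence $\rho$, so $\Phi\le-20+53=33$.

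\medskip\noindent\emph{The case $|\rho|=4+j$.} Here $\alpha=-j$. By \eqref{four}, $\rho>0$ would force $\beta=\gamma=0$, against our choice of signs. So $\rho=-4-j$, and \eqref{four} forces $\beta=\gamma$. The four inner products are $4$, $4$ and $-4-2j\pm2\beta$, which determines $L(p,q)$. There are nine possibilities.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|rrrrrrrrr}
j&0&0&0&1&1&2&2&3&4\\
\beta&0&2&4&1&3&0&2&1&0\\\hline
L(p,q)&0&-1&-4&-1&-4&-2&-4&-5&-8\\
\Phi(p,q)&1&-31&-15&-9&-29&-\frac13&-\frac{49}3&1&65
\end{array}
\]
In the last column $p$ and $q$ are parallel, and $(x_p+y_p)\cdot(x_q+y_q)=(x_p-y_p)\cdot(x_q-y_q)=-12$. So each word of $p$ has distance 16 to a word of $q$. \qed

\end{document}
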